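\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\GCat}{\mathbf{Gray}\text{-}\mathbf{Cat}}
\newcommand{\nCat}[1]{#1\text{-}\mathbf{Cat}}
\newcommand{\Tricat}{\mathbf{Tricat}}
\newcommand{\Ts}{\mathbf{Tricat}_{\mathrm{s}}}
\newcommand{\Flex}{\mathbf{Flex}}
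\newcommand{\Fs}{\mathbf{Flex}_{\mathrm{s}}}
\newcommand{\Mag}{\mathbf{Mag}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\Ps}{\mathbf{Ps}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cS}{\mathcal{S}}

\title{How strict is the strictification of tricategories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell proved that the strictification of bicategories is a left adjoint strictly enriched over Verity's multicategory of bicategories, and that it is part of an adjunction of symmetric multicategories so enriched. We determine what becomes of this theorem for tricategories. We extend Verity's multicategory to a symmetric closed multicategory of tricategories, and prove that strictification to $\Gray$-categories is a left adjoint strictly enriched over it. Strictification to $3$-categories is moreover part of an adjunction of enriched symmetric multicategories. For $\Gray$-categories this last statement is false, and it remains false for every symmetric closed multicategory of tricategories whose binary morphisms have classifiers and whose internal homs have the correct homotopy type.
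\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}
Every bicategory $A$ is biequivalent to a $2$-category $\st A$, and pseudofunctors from $A$ to a $2$-category $B$ correspond to $2$-functors from $\st A$ to $B$. Campbell \cite{Cam19} showed that this correspondence extends to an isomorphism of hom $2$-categories. He deduced that the strictification adjunction is strictly enriched over Verity's symmetric closed multicategory ${\sf Bicat}$ \cite[\S1.3]{Ver92}, and indeed that it is an adjunction of ${\sf Bicat}$-enriched symmetric multicategories.

One dimension higher, every tricategory is triequivalent to a $\Gray$-category \cite{GPS95,Gur13}. Trihomomorphisms do not compose associatively, but Garner \cite{Gar10} defined an equivalent notion of \emph{homomorphism} which does: a homomorphism $A \lra B$ is a strict homomorphism $QA \lra B$, where $QA$ is a canonical cofibrant replacement of $A$. These are the morphisms of a category $\Tricat$, and there are \emph{strictification adjunctions}
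\begin{equation} \label{stadj}
\xymatrix{\GCat \ar@<-1ex>[rr] \ar@{}[rr]|-{\perp} && \Tricat \ar@<-1ex>[ll]_-{\st}}
\end{equation}
and, for $n = 2,3$,
\begin{equation} \label{stadjn}
\xymatrix{\nCat{n} \ar@<-1ex>[rr] \ar@{}[rr]|-{\perp} && \Tricat \ar@<-1ex>[ll]_-{\st_n}}
\end{equation}
whose right adjoints are the inclusions. The unit of (\ref{stadj}) is a triequivalence. Each $\st A$ is \emph{$1$-free}, by which we mean that its underlying category is free on a graph.

There are known difficulties in carrying Campbell's theorem over to (\ref{stadj}). Bourke and Gurski \cite{BG15} showed that no biclosed monoidal structure on $\GCat$ captures weak transformations. Miranda \cite{Mir23} extended strictification to trinatural transformations and higher cells, and obtained the hom-triequivalences of an expected tetra-adjunction. Bourke and Lobbia \cite{BL23,BL26a,BL26b} constructed closed skew monoidal structures on $\GCat$, a symmetric closed multicategory of $\Gray$-categories, and a symmetric monoidal closed structure on the homotopy category. Their multicategory is the closest predecessor of ours. Its objects are only the $\Gray$-categories, however, and its unary morphisms are Gohla's pseudomaps \cite{Goh14}, which are strict on hom $2$-categories.

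In this paper we construct a symmetric closed multicategory of all tricategories, with internal homs $\Hom(A,B)$. Our central result is a four-dimensional universal property of strictification (Theorem \ref{uniprop}). For a tricategory $A$ and a $\Gray$-category $B$ it gives an isomorphism
\begin{equation} \label{funiso}
\Ps(\st A,B) \cong \Hom(A,B)
\end{equation}
in $\Tricat$, where the left-hand side is a $\Gray$-category whose objects are the $\Gray$-functors $\st A \lra B$. This leads to the following theorem.

\begin{theorem*}
The category $\Tricat$ underlies a symmetric closed multicategory ${\sf Tricat}$, which contains ${\sf Bicat}$ as a full sub-multicategory, whose internal homs are exponentials in the homotopy category, and which has the following properties.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item The adjunction {\normalfont(\ref{stadj})} underlies an adjunction of ${\sf Tricat}$-enriched categories, in which the hom-objects of $\Tricat$ are the cofibrant replacements $Q\Hom(A,B)$.
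\item Its restriction to the $1$-free $\Gray$-categories underlies an adjunction of ${\sf Tricat}$-enriched categories in which $\Tricat$ has its self-enrichment, with hom-objects $\Hom(A,B)$.
\item The adjunctions {\normalfont(\ref{stadjn})} underlie adjunctions of ${\sf Tricat}$-enriched symmetric multicategories, again with the self-enrichment of ${\sf Tricat}$.
\end{enumerate}
\end{theorem*}

The multicategory is constructed in \S\ref{multsect}, and the three parts are Theorems \ref{mainone}, \ref{maintwo}, and \ref{mainthree}. Appendix \ref{appendix} identifies ${\sf Bicat}$ inside ${\sf Tricat}$, and shows that the case $n=2$ of (iii) restricts to Campbell's theorem.

One would like (iii) to hold for $\Gray$-categories too. We prove in \S\ref{obstrsect} that it does not, and that the fault is not with our choice of multicategory. Take any symmetric closed multicategory structure on $\Tricat$ for which binary morphisms into $\Gray$-categories have classifiers, and whose internal homs are exponentials in the homotopy category. Then (\ref{stadj}) is not an adjunction of multicategories, even after restriction to the $1$-free $\Gray$-categories, and (ii) does not hold for all $\Gray$-categories (Theorem \ref{nogo}). We have not determined whether the hypothesis on classifiers can be dropped.

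The reason for this division is the following. A transformation $\theta$ between homomorphisms $A \lra B$ has a $2$-cell $\theta_f$ for each morphism $f$ of $A$, and it is extended to $\st A$ by pasting these $2$-cells along paths. Two composable transformations and a path of length two therefore give a $2\times 2$ array of $2$-cells. Composing and then extending pastes the array by columns, whereas extending and then composing pastes it by rows. In a $2$-category or a $3$-category the results are equal, but in a $\Gray$-category they differ by an interchange constraint. So extension is a homomorphism $\Hom(A,B) \lra \Hom(\st A,B)$ which need not be strict. A homomorphism suffices for an enriched adjunction, but not for an adjunction of multicategories.

We never need to write out a coherence axiom for a homomorphism of several variables. We define a tensor product by generators in dimensions at most two, and take its $3$-cells from the cartesian product, as Bourke and Gurski \cite{BG17} do one dimension lower for the Gray tensor product. That it has the required colimits then follows from the cartesian closedness of the homotopy theory of $\Gray$-categories. We learned from Campbell \cite{Cam26} the idea of treating weak structures as the cofree objects in a category of flexible ones. The multicategory of $A_\infty$-categories \cite{BLM08} is a linear analogue.

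\section{Flexible tricategories} \label{flexsect}
This section introduces the category on which our tensor product will be defined, and proves the form of the coherence theorem (Theorem \ref{coherence}) that allows us to compute its $3$-cells in $\Gray$-categories.

We use Gurski's algebraic tricategories \cite{Gur13}, with the conventions of \cite[\S3.1]{Gar10}. They are defined by operations and equations whose inputs are finite $3$-globular sets. Hence the category $\Ts$ of tricategories and strict homomorphisms is locally finitely presentable, and is monadic over $3$-globular sets. We write $\circ$ and $\ast$ for the vertical and horizontal composition of $2$-cells, and regard a $\Gray$-category as a tricategory in which $\beta \ast \alpha = (\beta \ast 1) \circ (1 \ast \alpha)$. Bicategories are the tricategories whose $3$-cells are all identities. The $\Gray$-categories, $3$-categories, $2$-categories, and bicategories are each defined within $\Ts$ by equations, and form full reflective subcategories. Let $u \colon A \lra LA$ denote the reflection into $\GCat$.

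A \emph{$2$-magma} is a $2$-globular set equipped with those operations of a tricategory whose values are $1$-cells or $2$-cells, subject to no axioms. These operations are the identities, the compositions, and the constraint $2$-cells $a,l,r$ and their adjoints $a^\bullet,l^\bullet,r^\bullet$. Discarding $3$-cells defines the \emph{skeleton} functor $\sk \colon \Ts \lra \Mag$ to the category of $2$-magmas.

We call a strict homomorphism \emph{cartesian} if it is bijective on the $3$-cells between each parallel pair of $2$-cells. Since every axiom of a tricategory equates parallel $3$-cells, a map of $2$-magmas $M \lra \sk A$ is the skeleton of a cartesian strict homomorphism, whose domain we call the \emph{pullback} of $A$ to $M$. A strict homomorphism into this pullback is a strict homomorphism into $A$ together with a lift of its skeleton to $M$. In particular, pulling back the terminal tricategory gives a right adjoint to $\sk$, so $\sk$ preserves colimits. The same is true of $\Gray$-categories and their skeleta, which are sesquicategories. Consequently $\sk LA$ is the reflection of $\sk A$ into sesquicategories.

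A \emph{computad} $C$ consists of a graph and a set of \emph{$2$-generators}, each having as source and target a parallel pair of bracketed formal composites of edges and identities. It generates a free $2$-magma $FC$, whose cells are terms in the operations.

\begin{definition}
A \emph{flexible tricategory} is a tricategory $K$ together with a computad $C$ such that $\sk K = FC$. Let $\Fs$ denote the category of flexible tricategories and strict homomorphisms. Let $\Flex$ denote its subcategory of those strict homomorphisms that send edges to edges and $2$-generators to $2$-generators.
\end{definition}

The forgetful functor $\Flex \lra \Ts$ has a right adjoint $Q$, with counit $e$. The vertices of $QA$ are the objects of $A$, and it has an edge $[f]$ for each morphism $f$ of $A$. It has a $2$-generator $(s,t,\alpha)$ for each parallel pair of formal composites $s,t$ and each $2$-cell $\alpha \colon es \Rightarrow et$. Its $3$-cells are pulled back from $A$. This is the comonad of \cite[\S3.2]{Gar10}, so that
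\begin{equation*}
\Tricat(A,B) = \Ts(QA,B) \cong \Flex(QA,QB).
\end{equation*}
The left adjoint of (\ref{stadj}) is $\st A = LQA$, and $\st_n A$ is the reflection of $QA$ into $\nCat{n}$. In each case the reflection defines the unit $\eta_A$.

For $0 \leq n \leq 3$, let $D_n$ and $\partial_n$ be the free tricategories on an $n$-cell and on its boundary. Let $\partial_4$ be free on a parallel pair of $3$-cells, and put $D_4 = D_3$. A \emph{cell attachment} is a pushout of a coproduct of the evident maps $\partial_n \lra D_n$. A \emph{trivial fibration} is a strict homomorphism with the right lifting property against these maps; that is, one which is surjective on objects, full on $1$-cells and on $2$-cells, and cartesian. For example, $e$ is a trivial fibration. A trivial fibration splits as a map of globular sets, and so is the coequaliser of its kernel pair.

\begin{lemma} \label{cells}
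Attaching cells to a flexible tricategory gives a flexible tricategory. Every morphism $J \lra K$ of $\Flex$ that is injective on computads is a finite composite of cell attachments. In particular, this is so for $\emptyset \lra K$.
\end{lemma}
\begin{proof}
The first statement holds because $\sk$ preserves pushouts. For the second, attach to $J$ in turn the missing vertices, edges, and $2$-generators, and then a $3$-cell for each $3$-cell of $K$. The induced map to $K$ is invertible on skeleta and surjective on $3$-cells, so it is the coequaliser of its kernel pair. It is therefore obtained by attaching a copy of $\partial_4 \lra D_4$ for each pair of $3$-cells that it identifies.
\end{proof}

Statements close to the next theorem appear in \cite[Chapter 10]{Gur13}, \cite{Gut19}, and \cite{Fer22}; see also \cite[\S7]{Lac11}. We derive the form that we need from the usual coherence theorem.

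\begin{theorem} \label{coherence}
For every flexible tricategory $K$, the reflection $u \colon K \lra LK$ is a trivial fibration.
\end{theorem}
\begin{proof}
The sesquicategory $\sk LK$ is free on the computad of $K$, so $u$ is bijective on objects and full on $1$-cells. Two $1$-cells with the same image are joined by a composite of whiskered constraint $2$-cells, which $u$ sends to an identity. Every $2$-cell of $LK$ is a composite of whiskered generators, so by inserting such constraints we see that $u$ is full on $2$-cells.

For parallel $2$-cells of $K$, write $\alpha \sim \beta$ if there is an invertible $3$-cell $\alpha \lra \beta$ that $u$ sends to an identity. We claim that
\begin{equation} \label{claim}
\alpha \sim \beta \quad \text{whenever $\alpha$ and $\beta$ are parallel and } u\alpha = u\beta.
\end{equation}
The relation $\sim$ is a congruence for $\circ$ and $\ast$. The only non-identity constraint $3$-cells of a $\Gray$-category are the composition constraints of $\ast$. Hence, modulo $\sim$, the operation $\circ$ is associative and unital, $\ast$ preserves identities, and $a,l,r$ are natural isomorphisms satisfying the pentagon and triangle equations. Moreover,
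\begin{equation} \label{central}
(\beta \ast \alpha) \circ (\beta' \ast \alpha') \sim (\beta \circ \beta') \ast (\alpha \circ \alpha') \quad \text{if $u\alpha$ or $u\beta'$ is an identity.}
\end{equation}
So the $1$-cells of $K$ and the classes of $2$-cells with identity image form a bicategory. By coherence for bicategories, whenever $uf = uf'$ there is a unique \emph{canonical} class $f \Rightarrow f'$ built from constraints.

Define a sesquicategory $W$ with the same underlying category as $LK$ as follows. A $2$-cell $x \Rightarrow y$ is a $2$-cell $f \Rightarrow g$ of $K$ with $uf = x$ and $ug = y$, taken modulo $\sim$ and modulo composition on either side with canonical classes. Vertical composites are formed by inserting a canonical class. To whisker by a path $z$, whisker by any $h$ with $uh = z$. This is well defined and functorial by (\ref{central}), and the remaining axioms of a sesquicategory follow from the naturality of $a,l,r$. The quotient map $\sk K \lra W$ is a map of $2$-magmas, and hence factors through $u$. Since the canonical class $f \Rightarrow f$ is the identity, this proves (\ref{claim}).

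Next suppose that a $3$-cell $\Gamma \colon x \lra y$ of $LK$ is the image of a $3$-cell $\alpha \lra \beta$ of $K$, and let $\alpha',\beta'$ be any parallel lifts of $x,y$. Whisker the given $3$-cell by constraint $2$-cells so that its source and target become parallel to $\alpha'$ and $\beta'$. Then (\ref{claim}) gives a lift $\alpha' \lra \beta'$ of $\Gamma$. It follows that composable cells in the image of $u$ have composable lifts, so this image is a sub-$\Gray$-category of $LK$. By the universal property of $u$ it is all of $LK$. Therefore $u$ is full on $3$-cells.

Finally, there is a triequivalence from $K$ to a $\Gray$-category $X$ \cite{GPS95,Gur13}. By \cite[\S4]{Gar10}, a trihomomorphism gives rise to a homomorphism with the same action on cells. So there is a strict homomorphism $h \colon QK \lra X$ that is injective on the $3$-cells between any two generators $([f],[g],\alpha)$ and $([f],[g],\beta)$. Since $e$ is a trivial fibration, every $1$-cell of $QK$ is equivalent to an edge, and every $2$-cell between edges is isomorphic to a generator. Hence $h$ is injective on the $3$-cells between any parallel pair of $2$-cells. The same holds for the composite of $h$ with the section $K \lra QK$ of $e$. This composite factors through $u$, so it holds for $u$.
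\end{proof}

\begin{corollary} \label{cohcor}
Let $K \lra X$ be a strict homomorphism from a flexible tricategory to a $\Gray$-category. If it is cartesian, or a trivial fibration, then so is the induced $\Gray$-functor $LK \lra X$.
\end{corollary}
\begin{proof}
Parallel pairs of cells in $LK$ lift to parallel pairs in $K$, and $u$ is cartesian.
\end{proof}

Lack \cite{Lac11} constructed a model structure on $\GCat$ in which the weak equivalences are the triequivalences, every object is fibrant, and the maps $L\partial_n \lra LD_n$ generate the cofibrations. Thus $L$ sends the morphisms of Lemma \ref{cells} to cofibrations between cofibrant objects. We denote the homotopy category by $\Ho$, and regard tricategories and homomorphisms as lying in $\Ho$ by means of $\st$. This is unambiguous for a $\Gray$-category $X$, since the counit $\varepsilon \colon \st X \lra X$ is a trivial fibration by Corollary \ref{cohcor}. We shall need the following known property of this model structure.

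\begin{proposition} \label{ccc}
For every $\Gray$-category $Y$, the functor $- \times Y$ preserves homotopy pushouts.
\end{proposition}
\begin{proof}
With the Gray tensor product, $\nCat{2}$ is a proper combinatorial symmetric monoidal model category satisfying the monoid axiom. Its unit and the domains of its generating cofibrations are cofibrant, and the comparison from the Gray tensor product to the cartesian product is a weak equivalence \cite{Lac02,Lac04}. Hence its localisation $\mathcal{V}$ is a presentable cartesian closed $\infty$-category. By Haugseng's rectification theorem \cite[Theorem 1.1 and \S5]{Hau15}, the localisation of $\GCat$ at the triequivalences is the $\infty$-category of $\mathcal{V}$-enriched $\infty$-categories. The tensor product of the latter is here the cartesian product, and it preserves colimits in each variable \cite[\S5.7]{GH15}. Products in $\GCat$ are homotopy products because all objects are fibrant.
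\end{proof}

\section{The multicategory of tricategories} \label{multsect}
In this section we define a symmetric monoidal structure on $\Flex$, and show that the objects $QB$ are closed under internal homs. The essential point is that the tensor product is functorial with respect to all strict homomorphisms, provided that only one variable is allowed to vary at a time.

Let $C$ and $D$ be computads. The computad $C \otimes D$ has as vertices the pairs of vertices $(a,b)$. It has edges $(f,b)$ and $(a,g)$, and $2$-generators $(\alpha,b)$ and $(a,\beta)$, for the edges $f,g$ and $2$-generators $\alpha,\beta$ of $C$ and $D$ respectively. For each pair of edges $f \colon a \lra a'$ and $g \colon b \lra b'$, it has two further $2$-generators
\begin{equation*}
\sigma_{f,g} \colon (f,b')(a,g) \Longrightarrow (a',g)(f,b), \qquad \tau_{f,g} \colon (a',g)(f,b) \Longrightarrow (f,b')(a,g).
\end{equation*}
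Every bracketing of an $n$-fold product has the same description. Its edges are the tuples of vertices with one entry replaced by an edge. Its $2$-generators are the tuples with one entry replaced by a $2$-generator, and the tuples with two entries replaced by edges together with a choice of which of the two is traversed first in the source. So computads form a symmetric monoidal category, whose symmetry exchanges $\sigma$ and $\tau$.

Let $J$ and $K$ be flexible tricategories with computads $C$ and $D$. There is a map of $2$-magmas $F(C \otimes D) \lra \sk(LJ \times LK)$ that sends the generators $(x,b)$ and $(a,y)$ to $(ux,1)$ and $(1,uy)$, and sends $\sigma_{f,g}$ and $\tau_{f,g}$ to the identity on $(uf,ug)$. We define $J \otimes K$ to be the pullback along this map, and write
\begin{equation*}
p = (p_1,p_2) \colon J \otimes K \lra LJ \times LK
\end{equation*}
for the resulting cartesian strict homomorphism.

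\begin{proposition} \label{monoidal}
This tensor product makes $\Flex$ a symmetric monoidal category with unit $I = D_0$. Both $p$ and the induced $\Gray$-functor $L(J \otimes K) \lra LJ \times LK$ are trivial fibrations.
\end{proposition}
\begin{proof}
The map $p$ is bijective on objects and full on $1$-cells. Using $\sigma$, $\tau$, and the constraints, each $1$-cell of $J \otimes K$ is joined in both directions, by $2$-cells lying over identities, to a $1$-cell of the form $(a',t)(s,b)$, with $s$ in $J$ and $t$ in $K$. Between $1$-cells of this form, $p$ is full on $2$-cells by Theorem \ref{coherence}. Hence $p$ is a trivial fibration, and Corollary \ref{cohcor} applies.

It follows that every bracketing of $K_1 \otimes \cdots \otimes K_n$ is the pullback of $LK_1 \times \cdots \times LK_n$ to $F(C_1 \otimes \cdots \otimes C_n)$, along the same map. Moreover $K \otimes I \cong K$, because $LI = 1$ and $u$ is cartesian. The functoriality, constraints, and axioms are therefore inherited from the tensor product of computads and the cartesian product of $\Gray$-categories.
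\end{proof}

For a computad $D$ and a $2$-magma $N$, define a $2$-magma $N^D$ as follows. Its objects are the maps $FD \lra N$. A $1$-cell $\theta \colon x \lra y$ consists of a $1$-cell $\theta_b \colon xb \lra yb$ for each vertex $b$, and $2$-cells
\begin{equation*}
\theta_g \colon \theta_{b'}\,x(g) \Longrightarrow y(g)\,\theta_b, \qquad \theta_g^\bullet \colon y(g)\,\theta_b \Longrightarrow \theta_{b'}\,x(g)
\end{equation*}
for each edge $g \colon b \lra b'$. A $2$-cell $\theta \Rightarrow \theta'$ is any family of $2$-cells $\theta_b \Rightarrow \theta'_b$. All operations are defined pointwise at the vertices. At an edge, the components of an identity $1$-cell are $r^\bullet \circ l$ and $l^\bullet \circ r$, and those of a composite are
\begin{equation} \label{paste}
(\chi\theta)_g = (\chi_g \ast 1) \circ (1 \ast \theta_g), \qquad (\chi\theta)^\bullet_g = (1 \ast \theta^\bullet_g) \circ (\chi^\bullet_g \ast 1),
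\end{equation}
with associativity constraints and brackets inserted in one fixed way. Comparing generators gives a bijection
\begin{equation} \label{magadj}
\Mag(F(C \otimes D),N) \cong \Mag(FC,N^D),
\end{equation}
natural in $N$ and in the computads $C$ and $D$. If $N$ is a sesquicategory then so is $N^D$, since the associativity and unit laws for (\ref{paste}) do not involve interchange.

\begin{lemma} \label{action}
For each flexible tricategory $K$, the functor $- \otimes K$ extends to an endofunctor of $\Fs$ such that:
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item $p$ and the bijection {\normalfont(\ref{magadj})} are natural in $J \in \Fs$;
\item $L(\varphi \otimes K)$ depends only on $L\varphi$;
\item the isomorphisms $(J \otimes K) \otimes K' \cong J \otimes (K \otimes K')$ and $J \otimes I \cong J$, and the morphisms $J \otimes \psi$ for $\psi$ in $\Flex$, are natural in $J \in \Fs$.
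\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{magadj}) and the Yoneda lemma, a strict homomorphism $\varphi \colon J \lra J'$ induces a map $\sk(J \otimes K) \lra \sk(J' \otimes K)$. Under (\ref{magadj}), $p_1$ corresponds to the composite of $u$ with the diagonal sesquifunctor $\sk LJ \lra (\sk LJ)^D$, whose components at edges are identities. The map $p_2$ corresponds to the constant map at the object $u$ of $(\sk LK)^D$. Both are natural in $J$. So the induced map of skeleta lies over $L\varphi \times 1$, and defines $\varphi \otimes K$. This proves (i).

The $\Gray$-functor $L(\varphi \otimes K)$ is determined by $L\varphi \times 1$ and by its skeleton. The latter is determined by $\sk L\varphi$, because $N^D$ is a sesquicategory whenever $N$ is. This proves (ii).

It suffices to check (iii) on skeleta. A map of computads $D \lra D'$ induces a map of $2$-magmas $N^{D'} \lra N^D$, and $N^D = N$ if $D$ is a single vertex. Finally, $(N^{D'})^D$ and $N^{D \otimes D'}$ are isomorphic $2$-magmas. They have the same objects by (\ref{magadj}). In both, a $1$-cell has a component at each vertex of $D \otimes D'$ and two at each edge, and these are composed by the same formula (\ref{paste}). In both, the $2$-cells and their operations are pointwise.
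\end{proof}

Using the symmetry, we define $J \otimes \psi$ for every strict homomorphism $\psi$. By (iii), the associativity constraint is natural with respect to strict homomorphisms in any one of its variables. Also, $\varphi \otimes -$ and $- \otimes \psi$ commute if one of $\varphi$ and $\psi$ lies in $\Flex$. They do not commute in general.

\begin{lemma} \label{colimits}
The functor $- \otimes K \colon \Fs \lra \Ts$ preserves coproducts and the pushouts that define cell attachments.
\end{lemma}
\begin{proof}
Coproducts are disjoint unions, and are evidently preserved. Let $J'$ be the pushout of $J \longleftarrow R \lra R'$, where $J$ is flexible and $R \lra R'$ is a coproduct of maps $\partial_n \lra D_n$. Let $Z$ be the pushout of
\begin{equation*}
J \otimes K \longleftarrow R \otimes K \lra R' \otimes K,
\end{equation*}
and let $\kappa \colon Z \lra J' \otimes K$ be the comparison. Since $\sk$ preserves colimits, $\sk\kappa$ is invertible by (\ref{magadj}). In particular $Z$ is flexible.

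The morphisms $R \lra R'$ and $R \otimes K \lra R' \otimes K$ are injective on computads. So, by Lemma \ref{cells}, the squares defining $LJ'$ and $LZ$ are pushouts of cofibrant objects along cofibrations, and hence are homotopy pushouts. The functor $L(- \otimes K)$ is naturally triequivalent to $L(-) \times LK$, so Proposition \ref{ccc} shows that $L\kappa$ is a triequivalence. Thus $L\kappa$ is cartesian, and so is $\kappa$ by Theorem \ref{coherence}. A cartesian map that is invertible on skeleta is invertible.
\end{proof}

\begin{theorem} \label{cotensor}
For each flexible tricategory $K$ and each tricategory $B$, there is a tricategory $[K,B]$ and a bijection
\begin{equation*}
\Ts(J,[K,B]) \cong \Ts(J \otimes K,B)
\end{equation*}
natural in $J \in \Fs$. This defines a functor $\Flex^{\mathrm{op}} \times \Ts \lra \Ts$, with strict natural isomorphisms $[I,B] \cong B$ and $[K,[K',B]] \cong [K \otimes K',B]$.
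\end{theorem}
\begin{proof}
By Lemma \ref{colimits}, the presheaf $H = \Ts(- \otimes K,B)$ on $\Fs$ sends coproducts and cell attachments to limits. The free tricategory on a $3$-globular set is flexible, and every $3$-globular set is built by attaching globes. So the composite of $H$ with the free tricategory functor is represented by the globular set whose $n$-cells are the elements of $H(D_n)$.

By Linton's theorem \cite{Lin69}, the algebras for a monad are equivalent, by the restricted Yoneda embedding, to the presheaves on its Kleisli category whose restriction to the base category is representable. Hence there is a tricategory $[K,B]$ that represents $H$ on free tricategories. An element of $H(J)$ gives a transformation $\Ts(-,J) \lra H$ of presheaves on free tricategories, and so a strict homomorphism $J \lra [K,B]$. This defines a natural map $H(J) \lra \Ts(J,[K,B])$, which is bijective when $J$ is free. Both sides send cell attachments to pullbacks, so it is bijective for all flexible $J$ by Lemma \ref{cells}.

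The remaining statements follow from Lemma \ref{action}(iii), since $\Fs$ is dense in $\Ts$.
\end{proof}

\begin{proposition} \label{varieties}
If $B$ is a $\Gray$-category, a $3$-category, a $2$-category, or a bicategory, then so is $[K,B]$.
\end{proposition}
\begin{proof}
Each equation defining $\Gray$-categories is a pair of strict homomorphisms $\varphi_0,\varphi_1$ from some $D_n$ to a free tricategory, such that $L\varphi_0 = L\varphi_1$. If $B$ is a $\Gray$-category, then $[K,B]$ satisfies these equations by Lemma \ref{action}(ii).

Each vertex $b \colon I \lra K$ gives a strict evaluation homomorphism $[K,B] \lra B$. For the other cases it therefore suffices to show that a $3$-cell $h \colon D_3 \otimes K \lra B$ of $[K,B]$ is an identity if all its evaluations are. Let $\Gamma \colon \alpha \lra \beta$ be the generator of $D_3$, and let $q$ be the tensor product with $K$ of the endomorphism of $D_3$ that sends $\Gamma$ to $1_\alpha$. We must show that $h = hq$.

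For each $2$-cell $x$ of $D_3 \otimes K$, define a $3$-cell $\gamma_x \colon qx \lra x$ by recursion. For $x = (\beta,b)$ it is the copy of $\Gamma$ at $b$. For the other generators, and for identities and constraints, it is the identity. It is extended to composites by $\circ$ and $\ast$. Then $h\gamma_x$ and $p_2\gamma_x$ are identities. For every $3$-cell $\Phi \colon x \lra y$, the composites $\Phi \cdot \gamma_x$ and $\gamma_y \cdot q\Phi$ have the same image under $p_2$. They have the same image under $p_1$ because parallel $3$-cells of $LD_3$ are equal. So they are equal, and applying $h$ gives $h\Phi = hq\Phi$.
\end{proof}

\begin{definition}
The symmetric multicategory ${\sf Tricat}$ has as objects the tricategories, and as multimorphisms
\begin{equation*}
{\sf Tricat}(A_1,\ldots,A_n;B) = \Flex(QA_1 \otimes \cdots \otimes QA_n,QB) \cong \Ts(QA_1 \otimes \cdots \otimes QA_n,B),
\end{equation*}
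with the composition and symmetries of $\Flex$. We put $\Hom(A,B) = [QA,B]$.
\end{definition}

The nullary morphisms of ${\sf Tricat}$ are objects, and its category of unary morphisms is $\Tricat$. A ${\sf Tricat}$-category is the same thing as a $\Flex$-category whose hom-objects are given in the form $QA$.

\begin{theorem} \label{closed}
The symmetric multicategory ${\sf Tricat}$ is closed, with internal homs $\Hom(A,B)$. Each $\Hom(A,B)$ is an exponential in $\Ho$. For $\Gray$-categories $B$, the bijections
\begin{equation*}
\Ho(C,\Hom(A,B)) \cong \Ho(C \times A,B)
\end{equation*}
are natural in $A,C \in \Tricat$ and $B \in \GCat$.
\end{theorem}
\begin{proof}
Closedness follows from the bijections, natural in $J \in \Flex$,
\begin{equation*}
\Flex(J,Q[QA,B]) \cong \Ts(J,[QA,B]) \cong \Ts(J \otimes QA,B) \cong \Flex(J \otimes QA,QB).
\end{equation*}

Let $B$ be a $\Gray$-category, and put $J = QC$ and $K = QA$. By adjoining edges and $2$-generators and pulling back $3$-cells, factor the codiagonal of $J$ as a morphism $J + J \lra J'$ of $\Flex$ that is injective on computads, followed by a trivial fibration. Then $LJ'$ is a cylinder for $LJ$, and $L(J' \otimes K)$ is a cylinder for $L(J \otimes K)$ by Lemma \ref{cells} and Proposition \ref{monoidal}. So the bijection of Theorem \ref{cotensor} preserves and reflects homotopy, and gives
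\begin{equation*}
\Ho(LJ,[K,B]) \cong \Ho(L(J \otimes K),B) \cong \Ho(LJ \times LK,B).
\end{equation*}
This is natural because transposition and $p$ are.

By Lemma \ref{cells}, each $\partial_n \otimes K \lra D_n \otimes K$ is a composite of cell attachments, so $[K,-]$ preserves trivial fibrations. For a general tricategory $B$ we therefore have trivial fibrations $\Hom(A,B) \longleftarrow \Hom(A,QB) \lra \Hom(A,\st B)$, which reduce the claim to the case of a $\Gray$-category.
\end{proof}

\section{The strictification adjunction} \label{stadjsect}
We now enrich the strictification adjunctions. We first do so over $\Flex$, where no restriction is necessary, and then find conditions under which the hom-objects are of the form $QA$.

For tricategories $X$ and $B$, the symmetry of $\Flex$ gives bijections
\begin{equation} \label{elements}
\Flex(K,Q\Hom(X,B)) \cong \Ts(QX \otimes K,B) \cong \Ts(QX,[K,B]).
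\end{equation}
We say that an element of these sets is \emph{strict in $X$} if the strict homomorphism $QX \lra [K,B]$ factors through $e \colon QX \lra X$. Thus the elements strict in $X$ form the set $\Ts(X,[K,B])$.

\begin{lemma} \label{strictcat}
The elements strict in $X$ are represented by a subobject $\cS(X,B)$ of $Q\Hom(X,B)$ in $\Flex$. These subobjects are the hom-objects of a sub-$\Flex$-category of the self-enrichment of ${\sf Tricat}$, whose underlying category is $\Ts$.
\end{lemma}
\begin{proof}
The category $\Flex$ has equalisers. Indeed, its morphisms act on terms by relabelling generators, so the skeleton of the equaliser in $\Ts$ of two of them is free on the generators on which they agree.

Covering the kernel pair of $e$ by a flexible tricategory, write $X$ as a coequaliser of strict homomorphisms $J \rightrightarrows QX$. Then $\Ts(X,[K,B])$ is the equaliser of $\Ts(QX,[K,B]) \rightrightarrows \Ts(J,[K,B])$, naturally in $K \in \Flex$. These two presheaves are represented by $Q[QX,B]$ and $Q[J,B]$, so their equaliser is representable.

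Let $h \colon QX \otimes K \lra Y$ and $h' \colon QY \otimes K' \lra Z$ be strict in $X$ and $Y$, with transposes $\bar{h} \colon X \lra [K,Y]$ and $\bar{h}' \colon Y \lra [K',Z]$. The transpose in $K'$ of their composite $QX \otimes K \otimes K' \lra Z$ is $\bar{h}'h$. Its transpose in $K \otimes K'$ is therefore the composite of $e$ with
\begin{equation*}
X \xrightarrow{\ \bar{h}\ } [K,Y] \xrightarrow{[K,\bar{h}']} [K,[K',Z]] \cong [K \otimes K',Z].
\end{equation*}
So strict elements are closed under composition. Since $[I,B] \cong B$, the strict elements with $K = I$ are the strict homomorphisms, and these include the identities.
\end{proof}

We come to the four-dimensional universal property of strictification.

\begin{theorem} \label{uniprop}
For every tricategory $A$ and $\Gray$-category $B$, the composite
\begin{equation*}
\cS(\st A,B) \lra Q\Hom(\st A,B) \xrightarrow{\ \eta_A^*\ } Q\Hom(A,B)
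\end{equation*}
is an isomorphism in $\Flex$. The same holds with $\st_n$ in place of $\st$ if $B$ is an $n$-category, for $n = 2,3$.
\end{theorem}
\begin{proof}
By (\ref{elements}), the functor $\Flex(K,-)$ sends this composite to the function
\begin{equation*}
\Ts(LQA,[K,B]) \lra \Ts(QA,[K,B])
\end{equation*}
given by composition with the reflection. This is a bijection because $[K,B]$ is a $\Gray$-category (Proposition \ref{varieties}). The proof for $n$-categories is the same.
\end{proof}

\begin{theorem} \label{mainone}
The strictification adjunction {\normalfont(\ref{stadj})} underlies:
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item an adjunction of $\Flex$-categories, with hom-objects $\cS(X,Y)$ and $Q\Hom(A,B)$, and
\item an adjunction of ${\sf Tricat}$-categories, whose hom-objects are the underlying tricategories of those in {\normalfont(i)}.
\end{enumerate}
\end{theorem}
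\begin{proof}
By Lemma \ref{strictcat} the inclusion $\GCat \lra \Tricat$ is a $\Flex$-functor. Theorem \ref{uniprop} says that each $\eta_A$ is an enriched universal arrow to it. This gives (i), by the usual construction of an enriched left adjoint (the unary case of \cite[Lemma 2.2]{Cam19}).

For (ii) we change base along the endofunctor $K \mapsto QK$ of $\Flex$, which we make lax monoidal by Kock's construction for strong monads \cite{Koc70}. The unit constraint $I \lra QI$ is the transpose of the identity. The constraint $m \colon QJ \otimes QK \lra Q(J \otimes K)$ is the transpose of the strict homomorphism
\begin{equation*}
QJ \otimes QK \xrightarrow{e \otimes QK} J \otimes QK \xrightarrow{J \otimes e} J \otimes K.
\end{equation*}
Naturality and the axioms may be checked after composition with $e$. They then follow from Lemma \ref{action}(iii), which lets us move a morphism of $\Flex$ in one variable past a strict homomorphism in another. In particular, since $m$ lies in $\Flex$, both sides of the associativity axiom become $(1 \otimes 1 \otimes e)(1 \otimes e \otimes 1)(e \otimes 1 \otimes 1)$.

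Change of base along this functor sends (i) to an adjunction of ${\sf Tricat}$-categories. It does not alter the underlying adjunction, since $\Flex(I,K) \lra \Flex(I,QK)$ is the identity on the set of objects of $K$.
\end{proof}

The next lemma makes precise the comparison of rows and columns described in \S\ref{intro}.

\begin{lemma} \label{commute}
Let $\varphi \colon J \lra J'$ and $\psi \colon K \lra K'$ be morphisms of $\Fs$. The two composites
\begin{equation*}
(J' \otimes \psi)(\varphi \otimes K),\ (\varphi \otimes K')(J \otimes \psi) \colon J \otimes K \lra J' \otimes K'
\end{equation*}
are coequalised by every strict homomorphism to a $3$-category. If $\psi$ sends edges to edges, they are coequalised by every strict homomorphism to a $\Gray$-category.
\end{lemma}
\begin{proof}
Let $T$ and $T'$ be their images under $L$. Both lie over $L\varphi \times L\psi$. By Lemma \ref{action}(iii), applied to the vertices $I \lra J$ and $I \lra K$, they agree on all generators except possibly $\sigma_{f,g}$ and $\tau_{f,g}$.

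Suppose that $L\varphi$ and $L\psi$ send $f$ and $g$ to the paths $f_m \cdots f_1$ and $g_n \cdots g_1$. By (\ref{paste}), each of $T\sigma_{f,g}$ and $T'\sigma_{f,g}$ is a vertical composite of whiskerings of the $mn$ generators $\sigma_{f_i,g_j}$. These are the squares of a grid, taken by rows in one case and by columns in the other. We can pass from the one order to the other by repeatedly exchanging two consecutive squares that act on disjoint parts of a path. Hence there is a $3$-cell $T\sigma_{f,g} \lra T'\sigma_{f,g}$ which is a composite of whiskered interchange constraints and their inverses. It lies over an identity of $LJ' \times LK'$, because the generators $\sigma$ do. The same holds for $\tau_{f,g}$.

By composing and whiskering, we obtain such a $3$-cell $\gamma_x \colon Tx \lra T'x$ for every $2$-cell $x$. For each $3$-cell $\Phi \colon x \lra y$ we have $\gamma_y \cdot T\Phi = T'\Phi \cdot \gamma_x$, since the two sides have the same image in $LJ' \times LK'$. A $\Gray$-functor to a $3$-category sends each $\gamma_x$ to an identity, and so coequalises $T$ and $T'$. If $\psi$ sends edges to edges then $n = 1$, so each $\gamma_x$ is an identity, and $T = T'$.
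\end{proof}

\begin{proposition} \label{cofree}
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item If $X$ and $B$ are $\Gray$-categories and $X$ is $1$-free, then $\cS(X,B) \cong Q\Ps(X,B)$ for a $\Gray$-category $\Ps(X,B)$.
\item If $B$ is a $3$-category, then $\cS(X,B) = Q\Ps(X,B)$ for a sub-$3$-category $\Ps(X,B)$ of $\Hom(X,B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In either case we shall choose strict homomorphisms $\psi_0,\psi_1 \colon K_1 \lra K_0$ to which Lemma \ref{commute} applies for maps into $B$, and such that $\Ts(X,[J,B])$ is naturally the equaliser of
\begin{equation*}
\Ts(K_0,[J,B]) \rightrightarrows \Ts(K_1,[J,B]).
\end{equation*}
By symmetry this pair may be written $\Ts(J \otimes K_0,B) \rightrightarrows \Ts(J \otimes K_1,B)$, and by the lemma it is natural in $J \in \Fs$. It is therefore induced by a pair of strict homomorphisms $[K_0,B] \rightrightarrows [K_1,B]$. Let $\Ps(X,B)$ be their equaliser in $\Ts$. Then
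\begin{equation*}
\Flex(J,\cS(X,B)) \cong \Ts(J,\Ps(X,B)) \cong \Flex(J,Q\Ps(X,B)),
\end{equation*}
as required. For (ii), take the presentation with $K_0 = QX$ used in Lemma \ref{strictcat}.

For (i), let the underlying category of $X$ be free on the graph $G$. Let $K_0$ have the graph $G$, a $2$-generator $(s,t,\alpha)$ for each $2$-cell $\alpha$ of $X$ between the values of formal composites $s$ and $t$, and $3$-cells pulled back from $X$. By Corollary \ref{cohcor}, $LK_0 \lra X$ is a trivial fibration, and it is invertible on underlying categories. So it is the coequaliser of its kernel pair $X' \rightrightarrows LK_0$, and the underlying category of $X'$ is again free on $G$. Construct $K_1 \lra X'$ in the same way. By Lemma \ref{cells} and Theorem \ref{coherence}, the two composites $K_1 \lra LK_0$ lift to strict homomorphisms $\psi_0,\psi_1 \colon K_1 \lra K_0$ that are the identity on $G$. Then $X$ is the coequaliser of $L\psi_0$ and $L\psi_1$ in $\GCat$, which suffices because $[J,B]$ is a $\Gray$-category.
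\end{proof}

Together with Theorem \ref{uniprop}, this gives the isomorphism (\ref{funiso}).

\begin{theorem} \label{maintwo}
The restriction of the strictification adjunction {\normalfont(\ref{stadj})} to the $1$-free $\Gray$-categories underlies an adjunction of ${\sf Tricat}$-categories, with hom-objects $\Ps(X,Y)$ and $\Hom(A,B)$.
\end{theorem}
\begin{proof}
Each $\st A$ is $1$-free, so the adjunction of Theorem \ref{mainone}(i) restricts. By Proposition \ref{cofree}(i), all of its hom-objects then lie in the image of $Q$.
\end{proof}

\begin{theorem} \label{mainthree}
For $n = 2,3$, the strictification adjunction {\normalfont(\ref{stadjn})} underlies an adjunction of symmetric ${\sf Tricat}$-multicategories, and hence also adjunctions of ${\sf Tricat}$-categories and of symmetric multicategories.
\end{theorem}
\begin{proof}
Let ${\sf V}$ consist of the $n$-categories and the multimorphisms between them that are strict in each variable. Strictness in one variable is preserved by permutation of, and substitution in, the other variables, since $[K,B]$ is functorial in $K \in \Flex$. With the closure under composition proved in Lemma \ref{strictcat}, this shows that ${\sf V}$ is a symmetric sub-multicategory of ${\sf Tricat}$.

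We claim that ${\sf V}$ is closed, with internal homs the $n$-categories $\Ps(X,B)$. By Proposition \ref{cofree}(ii), a multimorphism $(Y_1,\ldots,Y_k,X) \lra B$ is strict in $X$ precisely when its transpose $(Y_1,\ldots,Y_k) \lra \Hom(X,B)$ factors through $\Ps(X,B)$. It is strict in $Y_i$ precisely when its transpose is, by the isomorphism $[K \otimes QX,B] \cong [K,[QX,B]]$. Finally, a multimorphism into $\Ps(X,B)$ is strict in $Y_i$ precisely when it is so as a multimorphism into $\Hom(X,B)$. This is because the inclusion is a strict monomorphism, $[K,-]$ preserves monomorphisms, and $e$ is a regular epimorphism. The claim follows.

Now we apply \cite[Theorems 2.4 and 2.11]{Cam19}. These concern a symmetric multifunctor $T \colon {\sf V} \lra {\sf W}$ between symmetric closed multicategories, and morphisms $\eta_A \colon A \lra TSA$ for which the composites $T[SA,B] \lra [TSA,TB] \lra [A,TB]$ of internal homs are invertible. They state that these data extend uniquely to an adjunction of symmetric ${\sf W}$-multicategories, and that if $T$ is bijective on nullary morphisms, then $T$ is the right adjoint of the underlying adjunction of symmetric multicategories. For the inclusion ${\sf V} \lra {\sf Tricat}$, the first hypothesis is Theorem \ref{uniprop} and the second is immediate.
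\end{proof}

\section{Obstructions for \texorpdfstring{$\Gray$}{Gray}-categories} \label{obstrsect}
This section shows that Theorem \ref{mainthree} has no analogue for $\Gray$-categories, and that Theorem \ref{maintwo} does not extend to all $\Gray$-categories. As in the obstruction of Bourke and Gurski \cite{BG15}, the cause is a shortage of coalgebraic structures. Here these will be comonoids in the category of groups.

\begin{definition}
Let ${\sf M}$ be a symmetric closed multicategory, with internal homs $H(A,B)$, whose category of unary morphisms is $\Tricat$. We say that ${\sf M}$ is \emph{admissible} if:
\begin{enumerate}[(a)]
\item each functor ${\sf M}(A,A';-) \colon \GCat \lra \Set$ is representable, and
\item there are bijections $\Ho(C,H(A,B)) \cong \Ho(C \times A,B)$, natural in $A,C \in \Tricat$ and $B \in \GCat$.
\end{enumerate}
\end{definition}

The multicategory ${\sf Tricat}$ is admissible: the representing object in (a) is $L(QA \otimes QA')$, and (b) is Theorem \ref{closed}.

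\begin{theorem} \label{nogo}
Let ${\sf M}$ be admissible.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item Neither the adjunction {\normalfont(\ref{stadj})} nor its restriction to the $1$-free $\Gray$-categories underlies an adjunction between ${\sf M}$ and a multicategory of $\Gray$-categories.
\item The adjunction {\normalfont(\ref{stadj})} does not underlie an adjunction of ${\sf M}$-categories in which $\Tricat$ has the self-enrichment of ${\sf M}$.
\end{enumerate}
\end{theorem}

We begin with the objects on which the two statements will be tested. Let $\Lambda_k$ and $W_k = L\Lambda_k$ be the free tricategory and the free $\Gray$-category on one object with $k$ endomorphisms, so that $W_k$ is a free monoid. Put $\Lambda = \Lambda_1$ and $S = W_1$. For a group $G$, let $\nabla G$ be the $\Gray$-category with one object, one morphism, the elements of $G$ as $2$-cells, and a unique $3$-cell between any two of them. For an abelian group $N$, let $\Sigma N \subseteq \nabla N$ be the $2$-category obtained by keeping only the identity $3$-cells. The functors $\nabla$ and $\Sigma$ take $1$-free values. They preserve limits and filtered colimits, and so have left adjoints.

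For a category $C$, the $\Gray$-functors $\st C \lra \Sigma N$ are the pseudofunctors $C \lra \Sigma N$, that is, the $2$-cocycles. Homotopies between them are pseudonatural equivalences, that is, $1$-cochains. Thus $\Ho(C,\Sigma N) = H^2(C;N)$. The classifying space of $W_k$ is a wedge of circles, so
\begin{equation} \label{cohomology}
\Ho(W_k \times S,\Sigma N) \cong \{\text{monoid homomorphisms } W_k \lra N\},
\end{equation}
naturally in $W_k$ and $N$. In particular $\Ho(S \times S,\Sigma N) \cong N$ and $\Ho(S,\Sigma N) = 0$.

We also need two facts about $\Ho$. First, the class of a homomorphism out of $\Lambda$ depends only on the image of the generating endomorphism. This is because the corresponding edge defines a section $S \lra \st\Lambda$ of the triequivalence $Le$. Second, every morphism $C \lra D$ of $\Ho$ is the class of a homomorphism. Indeed, represent it by a $\Gray$-functor $LQC \lra LQD$ and lift this to a strict homomorphism $w \colon QC \lra QD$. Then $ew$ has the required class, because the triequivalences $LQe$ and $Le_{QD}$ have a common section and so agree in $\Ho$.

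\begin{lemma} \label{segal}
Let $\Phi$ be a presheaf on the $1$-free $\Gray$-categories such that $\Phi \circ \st$ is representable on $\Tricat$, or a retract of such a presheaf. Then $\Phi(W_k)$ is the $k$-fold fibre power of $\Phi(S)$ over $\Phi(1)$. Hence the fibres of $\Phi(S) \lra \Phi(1)$ are monoids, naturally in $\Phi$, with multiplication induced by the map $S \lra W_2$ that selects the product of the generators.
\end{lemma}
\begin{proof}
The conclusion passes to retracts, so suppose that $\xi \in \Phi(\st E)$ is a universal element. Let $g$ denote an object of $E$ together with $k$ endomorphisms. The corresponding edges define a $\Gray$-functor $v_g \colon W_k \lra \st E$. It suffices to prove that $g \mapsto v_g^*\xi$ is a bijection onto $\Phi(W_k)$.

Let $g_0$ denote the generators of $W_k$, so that $v_{g_0}$ is a section of $\varepsilon \colon \st W_k \lra W_k$. Given $x \in \Phi(W_k)$, there is a unique homomorphism $h \colon W_k \lra E$ with $\varepsilon^*x = (\st h)^*\xi$. Then $x = v_{g_0}^*(\st h)^*\xi = v_{hg_0}^*\xi$, which proves surjectivity.

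Let $h_0 \colon \st E \lra E$ be the homomorphism with $(\st h_0)^*\xi = \varepsilon^*\xi$. A triangle identity gives $h_0\eta = 1$. If $x = v_g^*\xi$, then $h = h_0v_g$ by the naturality of $\varepsilon$, and so $hg_0 = h_0\eta g = g$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem {\normalfont\ref{nogo}(i)}]
Let $\Psi(X,Y;B)$ be the sets of binary morphisms between $1$-free $\Gray$-categories in such a multicategory, so that $\Psi(\st A,\st A';B) \cong {\sf M}(A,A';B)$ naturally. Restriction along the counits, followed by (b), defines a natural \emph{class map}
\begin{equation*}
\cl \colon \Psi(X,Y;B) \lra {\sf M}(X,Y;B) \cong \Tricat(X,H(Y,B)) \lra \Ho(X \times Y,B).
\end{equation*}
Suppose that $X$ and $Y$ are cofibrant, so that their counits have sections $j$ in $\GCat$. Then $\Psi(X,Y;-)$ is a retract of ${\sf M}(X,Y;-)$. Moreover $\cl$ is surjective. Indeed, any class is that of some $y \in {\sf M}(X,Y;B) \cong \Psi(\st X,\st Y;B)$, and $(j,j)^*y$ has the same class, by the triangle identities and because $j = \eta$ in $\Ho$.

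By (a), $\Psi(X,Y;1)$ is a singleton, so $\Psi(X,Y;B)$ has a base point whenever $B$ has one object. Let $R(G)$ be the set of elements of $\Psi(S,S;\nabla G)$ whose restrictions to $(1,S)$ and $(S,1)$ are the base points. By (a) the functor $R$ is represented by a group $\Gamma$. Lemma \ref{segal}, applied in each variable, gives $R(G)$ two natural monoid structures with the base point as unit. Any four elements of $R(G)$ are the restrictions of a unique element of $\Psi(W_2,W_2;\nabla G)$, so the two structures satisfy the interchange law. By the Eckmann--Hilton argument they are commutative. The comultiplication $\Gamma \lra \Gamma \ast \Gamma$ therefore takes values fixed by the exchange of the free factors. No nonempty reduced word is so fixed, and the unit law then forces $\Gamma$ to be trivial. Hence each $R(G)$ is a singleton.

On the other hand, $\Psi(S,S;\Sigma-)$ preserves products, so $\cl \colon \Psi(S,S;\Sigma\mathbb{Z}) \lra \mathbb{Z}$ is a surjective homomorphism of abelian groups. The composite $S \lra 1 \lra S$ in the two variables induces commuting additive idempotents $z_1,z_2$ on its domain, and $\cl \circ z_i = 0$ by (\ref{cohomology}). If $\cl(x) = 1$, then $(1-z_1)(1-z_2)x$ is nonzero and restricts to the base points. By (a), $\Psi(S,S;-)$ preserves the monomorphism $\Sigma\mathbb{Z} \lra \nabla\mathbb{Z}$. So $R(\mathbb{Z})$ is not a singleton, a contradiction.
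\end{proof}

For the second part we use the following theorem of Kan \cite{Kan58}. If a group $U$ has a coassociative and counital comultiplication $\delta \colon U \lra U \ast U$, then $U$ is free on its nontrivial elements $z$ that satisfy $\delta z = z'z''$, where $z'$ and $z''$ are the copies of $z$ in the two factors. We call such elements \emph{primitive}.

\begin{proof}[Proof of Theorem {\normalfont\ref{nogo}(ii)}]
The hom-objects of such an enrichment of $\GCat$ would give a functor $P \colon \GCat^{\mathrm{op}} \times \GCat \lra \Tricat$ with natural isomorphisms $P(\st A,B) \cong H(A,B)$. As before, there is a natural class map
\begin{equation*}
\cl \colon \Tricat(C,P(X,B)) \lra \Ho(C \times X,B).
\end{equation*}
For cofibrant $X$ it is surjective, and $\Tricat(C,P(X,-))$ is representable, being a retract of ${\sf M}(C,X;-)$. In particular $P(1,1)$ and $P(S,1)$ are terminal. So $P(X,B)$ has a natural base object, for every $X$, whenever $B$ has one object.

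Put $\Phi(X,B) = \Tricat(\Lambda,P(X,B))$. By symmetry $\Phi(\st A,B) \cong \Tricat(A,H(\Lambda,B))$, so by Lemma \ref{segal} the fibres of $\Phi(S,B) \lra \Phi(1,B)$ are monoids. Let $G_k$ be the free group on $x_1,\ldots,x_k$, and let $B_k$ be the pullback of $\Sigma\mathbb{Z}^k$ to $\sk\nabla G_k$ along abelianisation. The \emph{degree} of an element of $\Phi(S,B_k)$ is the class in $\mathbb{Z}^k$ of its image in $\Phi(S,\Sigma\mathbb{Z}^k)$. We prove two statements, which contradict each other for large $k$.

\smallskip
\emph{Some fibre of $\Phi(S,B_k)$ contains pairwise commuting elements of degrees $x_1,\ldots,x_k$.} Choose $\theta$ of class $1$ in the abelian group $\Phi(S,\Sigma\mathbb{Z})$. Choose any homomorphism $1 \lra \Lambda$, and subtract from $\theta$ its composite with $\Lambda \lra 1 \lra \Lambda$, which has class $0$. We may thus assume that $\theta$ sends the object of $\Lambda$ to the base object.

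Let $X = S^k$ be the free commutative monoid, with projections $\mathrm{pr}_i \colon X \lra S$ and inclusions $\mathrm{in}_j \colon S \lra X$. Each $x_i$ defines a $\Gray$-functor $\Sigma\mathbb{Z} \lra B_k$. The homomorphisms $\theta_i = P(\mathrm{pr}_i,x_i)\theta$ select $k$ endomorphisms of the base object of the tricategory $P(X,B_k)$, and so determine a strict homomorphism $\Theta \colon \Lambda_k \lra P(X,B_k)$. Let $\rho \in \Phi(X,B_k)$ be its restriction along a strict homomorphism $\Lambda \lra \Lambda_k$ that selects a composite of the $k$ generators.

The elements $\rho_j = \mathrm{in}_j^*\rho$ lie in one fibre, and they commute because the generators of $X$ do. Under (\ref{cohomology}), the class of $\mathrm{in}_j^*\Theta$ is a homomorphism $W_k \lra \mathbb{Z}^k$. Its value on the $i$th generator is the degree of $\mathrm{in}_j^*\theta_i$, by the first fact about $\Ho$ above. This degree is $x_j$ if $i = j$, and is $0$ otherwise. Hence $\rho_j$ has degree $x_j$.

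\smallskip
\emph{There is an integer $m$, independent of $k$, such that the degrees of any pairwise commuting elements of a fibre of $\Phi(S,B_k)$ span a subgroup of rank at most $m+1$.} Let the groups $\Gamma$ and $\Gamma_0$ represent $\Phi(S,\nabla-)$ and $\Phi(1,\nabla-)$. On abelian groups, the subfunctor $\Phi(S,\Sigma-)$ of $\Phi(S,\nabla-)$ is represented by a quotient of $\Gamma$. By the Yoneda lemma, the class map is evaluation at an element of this quotient, which we lift to $d \in \Gamma$. Thus an element of $\Phi(S,B_k)$ gives, by way of $B_k \lra \nabla G_k$, a homomorphism $y \colon \Gamma \lra G_k$, and its degree is the image of $y(d)$ in $\mathbb{Z}^k$.

The monoid structures make $\Gamma$ a comonoid in the category of groups under $\Gamma_0$. Let $U$ be the kernel of the counit $\Gamma \lra \Gamma_0$. Then
\begin{equation*}
\Gamma = U \rtimes \Gamma_0, \qquad \Gamma \ast_{\Gamma_0} \Gamma = (U \ast U) \rtimes \Gamma_0,
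\end{equation*}
and the comultiplication restricts to a coassociative and counital one on $U$. By Kan's theorem, $d = wd_0$, where $d_0 \in \Gamma_0$ and $w$ is a word in finitely many primitive elements $z_1,\ldots,z_m$.

Homomorphisms $y_j \colon \Gamma \lra G_k$ in the same fibre agree on $d_0$, and their products satisfy $(y_j \cdot y_{j'})(z_i) = y_j(z_i)\,y_{j'}(z_i)$. If the $y_j$ commute, then for each $i$ the elements $y_j(z_i)$ commute in the free group $G_k$, and so lie in a single cyclic subgroup. The degrees therefore lie in the subgroup of $\mathbb{Z}^k$ generated by the images of these $m$ cyclic subgroups and of the common value at $d_0$. This proves the second statement.

Taking $k = m+2$ gives the contradiction.
\end{proof}

\appendix

\section{The multicategory of bicategories} \label{appendix}
This appendix compares our constructions with those of Verity and Campbell. Recall that a multimorphism of ${\sf Bicat}$ consists of a pseudofunctor in each variable and an invertible $2$-cell for each pair of morphisms in different variables, subject to axioms \cite[\S1.3]{Ver92}.

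\begin{proposition}
The full sub-multicategory of ${\sf Tricat}$ on the bicategories is isomorphic to ${\sf Bicat}$. The adjunction of Theorem {\normalfont\ref{mainthree}} for $n=2$ restricts to the adjunction of symmetric ${\sf Bicat}$-multicategories of {\normalfont\cite[Theorem 3.8]{Cam19}}.
\end{proposition}
\begin{proof}
Let $A_1,\ldots,A_n$ be bicategories, and let $\bar{A}_i$ denote the usual strictification of $A_i$. Verity's definition presents a bicategory $V$ such that strict homomorphisms $V \lra B$ are multimorphisms $(A_1,\ldots,A_n) \lra B$ in ${\sf Bicat}$. Its objects and $1$-cells are those of $K = QA_1 \otimes \cdots \otimes QA_n$. Since these $1$-cells are freely generated, the reflection of $V$ into $2$-categories is locally fully faithful \cite{Lac04}. This reflection is the Gray tensor product of the $\bar{A}_i$ \cite[Theorem 3.8(v)]{Cam19}, whose comparison with the cartesian product is locally fully faithful \cite{BG17}. So the $2$-cells of $V$ are pulled back from $\prod_i \bar{A}_i$.

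The evident map $QA_i \lra \bar{A}_i$ is a trivial fibration, because the $2$-cells of $\bar{A}_i$ between two paths are the $2$-cells of $A_i$ between their composites. By Corollary \ref{cohcor} and Proposition \ref{monoidal}, so is $K \lra \prod_i \bar{A}_i$. This map therefore lifts to a trivial fibration $K \lra V$ that is the identity on objects and $1$-cells. The lift identifies two $2$-cells precisely when there is a $3$-cell between them, so it is the reflection of $K$ into bicategories. Hence the two multicategories have the same multimorphisms.

Under this bijection, the pseudofunctors in the separate variables are the restrictions to the copies of $QA_i$ in $K$, and the invertible $2$-cells and their inverses are the values on the generators $\sigma$ and $\tau$. The value of a pseudofunctor on a generator $(s,t,\alpha)$ is its value on $\alpha$ conjugated by its constraints. Composition and permutation in $\Flex$, evaluated on generators, are thus given by Verity's formulas. This proves the first statement.

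By Proposition \ref{varieties}, the bicategories are closed under the internal homs of ${\sf Tricat}$, which therefore agree with Verity's. A modification with identity components is an identity. So a multimorphism of $2$-categories is strict in a variable in our sense precisely when its pseudofunctors in that variable are $2$-functors. The multicategory ${\sf V}$ of Theorem \ref{mainthree} is therefore Campbell's multicategory ${\sf Gray}$, and $\st_2 A = \bar{A}$ for a bicategory $A$, with the same unit. The second statement follows from the uniqueness in \cite[Theorem 2.4]{Cam19}.
\end{proof}

\end{document}
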